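\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Segre preserving maps into arbitrary targets]{Parametrization of Holomorphic Segre Preserving Maps into Arbitrary Targets}
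\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subseteq\C^N$ be a generic real analytic submanifold of finite type, and let $M'\subseteq\C^{N'}$ be any real analytic set. We prove that a germ of a holomorphic Segre preserving map between their complexifications either lies in a family depending on an arbitrary holomorphic function, or is recovered from its $K$-jet by one of finitely many convergent series whose coefficients are rational in the jet. The order $K$ is independent of the map and locally independent of the base points. This removes both the hypothesis on the target and the submersivity hypothesis from a theorem of Angle, and gives a necessary and sufficient condition for jet parametrization. We also parametrize all germs of holomorphic maps sending $M$ into a real analytic set without complex curves. The finite type hypothesis cannot be omitted.
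\end{abstract}

\maketitle

\section{Introduction}

Let $M\subseteq\C^N$ be a generic real analytic submanifold with defining function $\rho(Z,\bar Z)$ near $p\in M$. Let $M'\subseteq\C^{N'}$ be given near $p'\in M'$ as the zero set of a real vector-valued, real analytic function $\rho'(Z',\bar Z')$. No rank condition is imposed on $\rho'$, although for a submanifold $M'$ we take it to be a defining function. The complexifications of $M$ and $M'$ are
$$\M=\{(Z,\zeta):\rho(Z,\zeta)=0\},\qquad \M'=\{(Z',\zeta'):\rho'(Z',\zeta')=0\}.$$
A \emph{holomorphic Segre preserving map} (HSPM) with base point $(p,p')$ is a germ of a holomorphic map
$$\HH(Z,\zeta)=\big(H(Z),\wt H(\zeta)\big),\qquad H(p)=p',\quad \wt H(\bar p)=\bar p',$$
with $\HH(\M)\subseteq\M'$. Put $\overline\varphi(x)=\overline{\varphi(\bar x)}$. Since $\rho$ and $\rho'$ are real, $\HH^*=(\overline{\wt H},\overline H)$ is an HSPM whenever $\HH$ is. The HSPMs $(H,\overline H)$ correspond to the holomorphic maps $H$ sending $(M,p)$ into $(M',p')$.

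Angle \cite[Theorem 1.1]{A} parametrized HSPMs by finite jets under three hypotheses: $M$ is of finite type at $p$, $M'$ is generic and finitely nondegenerate at $p'$, and the maps are Segre submersive. (These terms are recalled in Section \ref{s:back}.) We keep only the first hypothesis and show that the following is the only obstruction to parametrization.

\begin{definition}
An HSPM $\HH=(H,\wt H)$ is \emph{flexible} if there is a holomorphic germ $G(Z,t)$ at $(p,0)\in\C^N\times\C$ with
\begin{equation}\label{e:def}
G(Z,0)=H(Z),\qquad G_t(Z,0)\not\equiv0,
\end{equation}
such that $(G(Z,t),\wt H(\zeta))\in\M'$ for all $(Z,\zeta)\in\M$ and all $t$, or if the same holds for $\HH^*$. Otherwise $\HH$ is \emph{inflexible}.
\end{definition}

Any holomorphic function of $Z$ vanishing at $p$ may be substituted for $t$. Thus a flexible map lies in an infinite dimensional family of HSPMs.

Write $j^K_pH=(\partial^\alpha H(p))_{1\le|\alpha|\le K}$, let $J^K$ be the vector space of such jets, and put $j^K\HH=(j_p^KH,j^K_{\bar p}\wt H)$. By a \emph{$K$-parametrization} we mean a series
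\begin{equation}\label{e:Phi}
\Phi(Z,\Lambda)=\sum_\gamma\frac{P_\gamma(\Lambda)}{q(\Lambda)^{s_\gamma}}(Z-p)^\gamma,\qquad\Lambda\in J^K,
\end{equation}
which is holomorphic near every $(p,\Lambda_0)$ with $q(\Lambda_0)\ne0$. Here the $P_\gamma$ are $\C^{N'}$-valued polynomials, $q$ is a polynomial with real coefficients, and the $s_\gamma$ are nonnegative integers. We say that $\Phi$ \emph{represents} $H$ if $q(j^K_pH)\neq0$ and $H(Z)=\Phi(Z,j_p^KH)$.

\begin{theorem}\label{t:main}
Let $M$ be generic, real analytic and of finite type at $p$, and let $M'$ be any real analytic set through $p'$. There are an integer $K$ and $K$-parametrizations $\Phi_1,\dots,\Phi_r$ with the following property. For every inflexible HSPM $(H,\wt H)$ with base point $(p,p')$ there are $l$ and $m$ such that
\begin{equation}\label{e:main}
H(Z)=\Phi_l\big(Z,j^K_pH\big),\qquad \wt H(\zeta)=\overline{\Phi_m}\big(\zeta,j^K_{\bar p}\wt H\big),
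\end{equation}
the denominators being nonzero. The same $K$ serves for all base points near $(p,p')$ in $M\times M'$.
\end{theorem}

The series $\Phi_l$ depend on the base point. In contrast with \cite[Theorem 1.1]{A}, each of $H$ and $\wt H$ is expressed through its own jet alone. On the other hand, the proof in \cite{A} gives an explicit order and explicit denominators, and ours does not.

Call a set $\FF$ of HSPMs with base point $(p,p')$ \emph{open} if for each $\HH\in\FF$ there is a $k$ such that $\FF$ contains all HSPMs with the same $k$-jet as $\HH$. Conditions of maximal rank, at the base point or at a generic point, define open sets. For open sets Theorem \ref{t:main} gives an exact criterion.

\begin{corollary}\label{c:crit}
Let $M$ and $M'$ be as in Theorem \ref{t:main}, and let $\FF$ be open. The following are equivalent.
\begin{enumerate}
\item For some $K$, finitely many $K$-parametrizations give \eqref{e:main} for all members of $\FF$.
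\item Each member of $\FF$ is determined within $\FF$ by a finite jet, whose order may depend on the member.
\item No member of $\FF$ is flexible.
\end{enumerate}
\end{corollary}

The next corollary includes the situation of \cite{A}. It allows the maps to degenerate at the base point, and no bound on the order of degeneration is assumed.

\begin{corollary}\label{c:sub}
Let $M$ be as in Theorem \ref{t:main}, and let $M'$ be a generic submanifold. Let $\FF$ be the set of generically Segre submersive HSPMs with base point $(p,p')$, or the subset of Segre submersive ones.
\begin{enumerate}
\item Suppose that $M'$ is finitely nondegenerate at $p'$, or that it is holomorphically nondegenerate and of finite type at $p'$. Then no member of $\FF$ is flexible. Moreover, finitely many $K$-parametrizations give \eqref{e:main} on $\FF$ for every $K\ge1$ such that $j^K_pH$ determines $H$ within $\FF$.
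\item If $M'$ is holomorphically degenerate and of finite type at $p'$, then every member of $\FF$ is flexible.
\end{enumerate}
\end{corollary}

In (1), the least order of parametrization is therefore the least order of determination. We can also extend \cite[Corollary 1.2]{A}. Let $\Aut_\C(\M,(p,\bar p))$ be the group of invertible HSPMs of $\M$ fixing $(p,\bar p)$, with the usual inductive limit topology on germs. Let $G^K_p$ be the group of invertible $K$-jets at $p$.

\begin{corollary}\label{c:aut}
If $M$ is holomorphically nondegenerate and of finite type at $p$, then for some $K$ the map $j^K$ is a homeomorphic isomorphism of $\Aut_\C(\M,(p,\bar p))$ onto a closed complex algebraic subgroup of $G^K_p\times G^K_{\bar p}$.
\end{corollary}

Finally, we consider holomorphic maps $H$ sending $(M,p)$ into $(M',p')$. Following the notion of holomorphic deformation in \cite{LM18}, call $H$ \emph{deformable} if some $G$ as in \eqref{e:def} satisfies $G(Z,t)\in M'$ for all $Z\in M$ near $p$ and all small $t\in\C$. This is more restrictive than flexibility of $(H,\overline H)$ (Example \ref{x:flex}), so the following is not a special case of Theorem \ref{t:main}.

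\begin{theorem}\label{t:real}
In Theorem \ref{t:main}, $K$ and $\Phi_1,\dots,\Phi_r$ can be chosen so that every nondeformable holomorphic germ sending $(M,p)$ into $(M',p')$ is represented by some $\Phi_l$. If $M'$ contains no complex curve, this applies to all holomorphic germs sending $(M,p)$ into $(M',p')$, and their $K$-jets form a finite Boolean combination of real algebraic sets.
\end{theorem}

\begin{remark}
For maps sending $M$ into $M'$, with $M$ of finite type, jet parametrizations were obtained by Zaitsev \cite{Z97} and by Baouendi, Ebenfelt and Rothschild \cite{BER99b} when the maps are CR submersive and $M'$ is finitely nondegenerate; see also \cite{BRZ}. Automorphisms were treated by Lamel and Mir \cite{LM07} for a class containing the essentially finite manifolds, and by Juhlin and Lamel \cite{JL} for all holomorphically nondegenerate ones. Finitely nondegenerate maps of a fixed order are treated by Della Sala, Lamel and Reiter \cite{DLR}. For degenerate maps into higher dimensions, finite jet determination was proved for spheres by Mir and Zaitsev \cite{MZ}, and for Nash targets in \cite{LM22,LMR}. The papers \cite{MZ,LM22} use meromorphic or algebraic identities involving jets at a generic point. In Theorems \ref{t:main} and \ref{t:real} the target is only analytic, and the map is recovered from its jet at $p$ itself.
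\end{remark}

Section \ref{s:back} collects background and three elementary lemmas. In Section \ref{s:ref} we reformulate the problem in terms of a single system of reflection identities and parametrize its solutions. The results above are deduced in Section \ref{s:proofs}, and Section \ref{s:ex} contains examples showing their limits.

\section{Additional Background}\label{s:back}

Let $M$ have codimension $d$ and CR dimension $n=N-d$, and translate $p$ to $0$. After a permutation of the coordinates we have $Z=(z,w)$ and $\zeta=(\chi,\tau)$ in $\C^n\times\C^d$, and $\M$ is given near $0$ by either of the equations
\begin{equation}\label{e:Q}
w=Q(z,\zeta),\qquad \tau=\overline Q(\chi,Z).
\end{equation}
Both $(z,\zeta)$ and $(Z,\chi)$ are coordinates on $\M$. We write $L_j$ for $\partial/\partial z_j$ in the first system and $\wt L_j$ for $\partial/\partial\chi_j$ in the second:
$$L_j=\partial_{z_j}+Q_{z_j}\cdot\partial_w,\qquad \wt L_j=\partial_{\chi_j}+\overline Q_{\chi_j}\cdot\partial_\tau .$$
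A statement holds at \emph{generic} points if it holds near the base point outside the zero set of a nonzero holomorphic germ. Let $M'$ be generic of CR dimension $n'$. An HSPM is \emph{Segre submersive} if the matrices $(L_jH)_j$ and $(\wt L_j\wt H)_j$ have rank $n'$ at the base point, and \emph{generically Segre submersive} if they have rank $n'$ at generic points of $\M$.

For generic $M'$ and $p'=0$, write $\overline{Q'}(\chi',Z')=\sum_\alpha\varkappa_\alpha(Z')\chi'^\alpha$. Let $D'$ be the germ of the analytic set on which the $d\varkappa_\alpha$ have rank less than $N'$. Then $M'$ is \emph{finitely nondegenerate} at $0$ when $0\notin D'$. It is \emph{holomorphically nondegenerate} when $D'$ is a proper subset, that is, when no nonzero holomorphic vector field annihilates all the $\varkappa_\alpha$. See \cite[Chapter XI]{BER99a}.

A \emph{link} is a triple $(Z,\zeta,Z^*)$ with $(Z,\zeta),(Z^*,\zeta)\in\M$. Links have coordinates $(z,\zeta,z^*)$. A \emph{chain} of length $s$ is a sequence of links $(Z_{j-1},\zeta_j,Z_j)$, $1\le j\le s$. Chains form a manifold with coordinates $(Z_0,x)$, where $x$ lists the $\chi$-components of $\zeta_1,\dots,\zeta_s$ and the $z$-components of $Z_1,\dots,Z_s$. A chain can be reversed, and the projection to each of its links is a submersion. Write $v(Z_0,x)=Z_s$.

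The manifold $M$ is of \emph{finite type} at $p$ if the Lie algebra generated by its CR vector fields and their conjugates spans $\C T_pM$. This condition is open in $p$. We use it only through the theorem of Baouendi, Ebenfelt and Rothschild (\cite{BER96}, \cite[\S10.5]{BER99a}):
\begin{equation}\label{e:BER}
\text{for $s=d+1$, the map $x\mapsto v(p,x)$ has generic rank $N$.}
\end{equation}

\emph{Definable} will mean globally subanalytic; we refer to \cite{DM} for the following facts. Semialgebraic sets are definable, as are the graphs over a closed polydisc of functions holomorphic near it. Definability is preserved by Boolean operations, products and projections. A definable set is a finite union of connected $C^1$ submanifolds. In a definable family the number of connected components is bounded. If all fibers of a definable set over a $j$-dimensional definable base have dimension $i$, then the set has dimension $i+j$. A \emph{finite correspondence} is a definable family $E(x)$ of finite, possibly empty, sets. Compositions and products of finite correspondences are finite correspondences.

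For a closed polydisc $\Pi$, the ring $\OO(\Pi)$ of functions holomorphic near $\Pi$ is Noetherian, by Frisch's theorem \cite{F}.

A family of subsets of a set $I$ with the finite intersection property lies in an ultrafilter. Given an ultrafilter, \emph{almost all} means all elements of one of its members. The ultraproduct of fields $(\Bbbk_i)_{i\in I}$ is their product modulo equality for almost all $i$. It is a field.

All fields below contain $\C$. The first lemma is the usual Wronskian argument.

\begin{lemma}\label{l:W}
Let $\mathcal A$ be $\C\{z,\zeta\}$ or $\LL[[z,\zeta]]$, where $\LL$ is a field, and let $\mathcal K$ be its field of fractions.
\begin{enumerate}
\item An element of $\mathcal K$ annihilated by all $\partial_{z_j}$ is a quotient of elements of $\mathcal A$ independent of $z$.
\item Given vectors $b_i\in\mathcal K^m$, the span of all $\partial_z^\alpha b_i$ is spanned by those with $|\alpha|\le m$, and has a basis in $\mathcal A^m$ independent of $z$.
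\end{enumerate}
\end{lemma}

\begin{proof}
Let $a/b$ be annihilated by all $\partial_{z_j}$. Then $\partial_z^\alpha a=(a/b)\partial_z^\alpha b$ for all $\alpha$. Hence the Taylor coefficients with respect to $z$ satisfy $a_\alpha b_\beta=a_\beta b_\alpha$, and $a/b=a_\beta/b_\beta$ whenever $b_\beta\neq0$. This proves (1).

The spans of the derivatives of order at most $j$ increase strictly with $j$ until they become constant, which gives the first claim of (2). Take the reduced echelon basis of the full span. A derivative of a basis vector lies in the span and vanishes in all pivot positions, so it is zero. Now apply (1) and clear denominators.
\end{proof}

\begin{lemma}\label{l:leaf}
Let $\Bbbk$ be a field, and let $\BB\subseteq\Bbbk[[Y]]$ be a subring stable under partial derivatives. Put $\pp=\{R\in\BB:R(0)=0\}$, and let $W$ be the $\Bbbk$-span of the $dR(0)$, $R\in\pp$. Choose $F_1,\dots,F_c\in\pp$ whose differentials at $0$ form a basis of $W$, and split $Y=(Y',Y'')$ so that $\Delta=\det F_{Y''}$ is nonzero at $0$. Let $\Gamma(t)=(t,\Gamma''(t))$ be the formal solution of $F\circ\Gamma=0$, $\Gamma(0)=0$. Then $R\circ\Gamma$ is constant for every $R\in\BB$ with $dR(0)\in W$. In particular, $R\circ\Gamma=0$ for $R\in\pp$.
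\end{lemma}

\begin{proof}
Put $X_iR=\Delta R_{Y_i'}-R_{Y''}\adj(F_{Y''})F_{Y_i'}$. The $X_i$ preserve $\BB$ and annihilate $F$. Thus $dR(0)\in W$ implies $X_iR\in\pp$. Moreover,
$$(\Delta\circ\Gamma)\,\partial_{t_i}(R\circ\Gamma)=(X_iR)\circ\Gamma .$$
If the lemma fails, take a counterexample $R$ for which $R\circ\Gamma-R(0)$ has least order. Some $X_iR$ is then a counterexample of smaller order.
\end{proof}

The last lemma is a form of Tougeron's implicit function theorem; compare \cite[Proposition 4.1.18]{BER99b}.

\begin{lemma}\label{l:T}
Let $F(x,Y',Y'')$ be a system of formal series, with as many components as $Y''$, such that $F(x,0)=0$ and $e(x)=\det F_{Y''}(x,0)\ne0$. There is a series $U(x,t)$ with $U(x,0)=0$ and $F(x,e^2t,eU(x,t))=0$. It is convergent if $F$ is. If $\Gamma(t)=(t,\Gamma''(t))$ solves $F=0$, $\Gamma(0)=0$, over the field of fractions of the series in $x$, then $\Gamma(e^2t)=(e^2t,eU)$.
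\end{lemma}

\begin{proof}
With derivatives taken at $(x,0)$, we have
$$F(x,e^2t,eU)=eF_{Y''}U+e^2\big(F_{Y'}t+S(x,t,U)\big),$$
where $S$ has order at least two in $(t,U)$. Solve $U+\adj(F_{Y''})(F_{Y'}t+S)=0$ by the ordinary implicit function theorem. The last claim follows from formal uniqueness.
\end{proof}

\section{Reformulations}\label{s:ref}

In this section $0\in M$, $0\in M'$, and $M$ is of finite type at $0$. We let $\Pi$ denote a closed polydisc with equal radii about $0$ in $\C^{2N}\times\C^{2N'}$, with coordinates $(Z,\zeta,y,\eta)$. A \emph{pair based in $\Pi$} is a holomorphic germ $\HH=(H(Z),\wt H(\zeta))$ at $(p,\bar p)$ with value $(p',\bar p')$, where $p\in M$, $p'\in M'$, and $(p,\bar p,p',\bar p')$ is interior to $\Pi$. It need not send $\M$ into $\M'$. We take $\Pi$ so small that $Q$, $\overline Q$ and $\rho'(y,\eta)$ are holomorphic near $\Pi$, that \eqref{e:Q} is valid there, and that $M$ is of finite type at all such $p$.

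Let $\mathcal R$ be the ring of polynomials over $\OO(\Pi)$ in vector variables $y_\alpha,\eta_\alpha$, $|\alpha|\ge1$. For $R\in\mathcal R$, substituting $H,\wt H,\partial^\alpha H,\partial^\alpha\wt H$ for $y,\eta,y_\alpha,\eta_\alpha$ gives a holomorphic germ on $\M$, denoted by $R[\HH]$.

\subsection{Reformulation of Theorems \ref{t:main} and \ref{t:real}}

\begin{definition}
Let $f\in\OO(\Pi)^m$ be a column vector. A pair $\HH$ based in $\Pi$ satisfies \emph{condition $D_f$} if there are $N'\times m$ matrices of holomorphic germs $A(Z)$ and $\wt A(\zeta)$ such that, on $\M$,
\begin{align}
\wt A\,f[\HH]&\equiv0,&\det\big(\wt A\,f_y[\HH]\big)&\not\equiv0,\label{e:D1}\\
A\,f[\HH]&\equiv0,&\det\big(A\,f_\eta[\HH]\big)&\not\equiv0.\label{e:D2}
\end{align}
\end{definition}

The matrices may depend on $\HH$ in any way. The condition persists when entries are appended to $f$.

A set of pairs with a fixed base point is \emph{constructible} if it is defined by a finite Boolean combination of \emph{basic conditions}. These are the conditions $R[\HH]\equiv0$, with $R\in\mathcal R$, and the polynomial equations in finitely many Taylor coefficients of $\HH$. The HSPMs form a constructible set.

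So do the pairs satisfying $D_f$. Indeed, by Lemma \ref{l:W}, the span of all $L^\alpha f[\HH]$ over the meromorphic germs has a basis depending only on $\zeta$, and hence so does its annihilator. Therefore a matrix $\wt A$ as in \eqref{e:D1} exists if and only if the columns of $f_y[\HH]$ are independent modulo the span of the $L^\alpha f[\HH]$, $|\alpha|\le m$. This is decided by the vanishing or nonvanishing of finitely many minors, each of the form $R[\HH]$. The same applies to \eqref{e:D2}. It also applies to formal pairs over any field, for which $A$ and $\wt A$ are allowed to be formal.

Our main results follow from the next two theorems.

\begin{theorem}\label{t:red}
There are $\Pi$ and $f$ such that condition $D_f$ holds for all pairs based in $\Pi$ of the following two kinds: inflexible HSPMs, and HSPMs $(H,\overline H)$ with $H$ nondeformable.
\end{theorem}

\begin{theorem}\label{t:par}
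Let $\Pi$ and $f$ be given.
\begin{enumerate}
\item There is a $K_0$, independent of the base point, such that among the pairs satisfying $D_f$ with a given base point, $j_p^{K_0}H$ determines $H$ and $j_{\bar p}^{K_0}\wt H$ determines $\wt H$.
\item Let $\FF$ be a constructible set of pairs satisfying $D_f$, with base point $(p,p')$. For every $k$, the set $j^k(\FF)$ is Zariski constructible. Suppose that $j^K_pH$ determines $H$ within $\FF$. Then $\{j^K_pH:\HH\in\FF\}$ is a finite union of Zariski locally closed sets $S_l$, and there are $K$-parametrizations $\Phi_l$ such that $\Phi_l$ represents $H$ whenever $\HH\in\FF$ and $j^K_pH\in S_l$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:red}}

The argument is a double reflection, an idea which appears in \cite{Z99} and, with meromorphic coefficients, in \cite{MZ,LM22}.

Let $I$ be the set of pairs of the two kinds. Let $I(\Pi,f)$ consist of those which are based in $\Pi$ and fail $D_f$. Suppose that none of these sets is empty. Since
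$$I\big(\Pi_1\cap\Pi_2,(f_1,f_2)\big)\subseteq I(\Pi_1,f_1)\cap I(\Pi_2,f_2),$$
there is an ultrafilter on $I$ containing all of them. Almost all pairs are of one and the same kind.

\emph{Step 1: formal deformations.} Let $\mathcal K_\HH$ be the field of meromorphic germs on $\M$ at the base point of $\HH$, and let $\Bbbk$ be the ultraproduct of these fields. The $L_j$ and $\wt L_j$ act on $\Bbbk$. Let $\Bbbk_\zeta$ be the common kernel of the $L_j$, and $\Bbbk_Z$ that of the $\wt L_j$. By Lemma \ref{l:W}(1), their elements are represented by meromorphic functions of $\zeta$ and of $Z$, respectively.

A germ $g\in\C\{Z,\zeta,y,\eta\}$ is defined at almost all base points. Taylor expansion in $Y$ thus gives
$$g^\flat(Y)=g\big(Z,\zeta,H(Z)+Y,\wt H(\zeta)\big)\in\Bbbk[[Y]].$$
Let $\BB$ be the $\Bbbk_\zeta$-span of all $g^\flat$. It is a ring stable under the $\partial_{Y_i}$. It is also stable under the $\wt L_j$, acting on coefficients. This follows from the chain rule, since $\wt L_jH=0$ and $\wt L_ja=a_{\chi_j}+\overline Q_{\chi_j}\cdot a_\tau\in\BB$ for $a\in\Bbbk_\zeta$.

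Let $\pp,c,F,\Gamma(t)$ be given by Lemma \ref{l:leaf}. The components of $\wt L_jF$ lie in $\pp$ and so vanish along $\Gamma$. Applying $\wt L_j$ to $F\circ\Gamma=0$ gives $(F_{Y''}\circ\Gamma)\wt L_j\Gamma''=0$. Hence $\Gamma$ has coefficients in $\Bbbk_Z$. Exchanging the roles of $(Z,y)$ and $(\zeta,\eta)$, we obtain $\wt\pp,\tilde c,\wt F$ and a series $\wt\Gamma(u)$ with coefficients in $\Bbbk_\zeta$. If almost all pairs are of the second kind, conjugation exchanges the two constructions. In that case we take $\wt F$ and $\wt\Gamma$ to be the conjugates of $F$ and $\Gamma$.

The components of $\rho'(H,\wt H+\wt Y)$ lie in $\wt\pp$, so $\rho'(H,\wt H+\wt\Gamma(u))=0$. The coefficients with respect to $u$ of $\rho'(H+Y,\wt H+\wt\Gamma(u))$ have components in $\BB$, and we have just seen that they vanish at $Y=0$. They therefore vanish along $\Gamma$. Altogether,
\begin{equation}\label{e:three}
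\wt L_j\Gamma=0,\qquad L_j\wt\Gamma=0,\qquad \rho'\big(H+\Gamma(t),\wt H+\wt\Gamma(u)\big)=0.
\end{equation}

\emph{Step 2: return to individual pairs.} After clearing denominators, $F$ and $\wt F$ are represented by
$$F_\HH=\wt A(\zeta)f(Z,\zeta,H+Y,\wt H),\qquad \wt F_\HH=A(Z)f(Z,\zeta,H,\wt H+\wt Y).$$
Here $f\in\OO(\Pi)^m$ is a single column, for some $\Pi$, and $\wt A$, $A$ are holomorphic matrices depending on $\HH$, with $c$ and $\tilde c$ rows. For almost all $\HH$, these systems vanish at $Y=0$ and $\wt Y=0$, and their chosen Jacobian minors there are nonzero in $\mathcal K_\HH$. If $c=\tilde c=N'$, then almost all pairs satisfy $D_f$, contrary to the choice of the ultrafilter. By symmetry we may assume that $c<N'$.

Let $\Gamma_\HH$ and $\wt\Gamma_\HH$ be the formal solutions of the two systems over $\mathcal K_\HH$. They represent $\Gamma$ and $\wt\Gamma$. Adjoin to $\OO(\Pi)$ finitely many variables, standing for the entries of $A,\wt A$ and the first derivatives of $A,\wt A,H,\wt H$, and invert the two minors. The resulting ring $\mathcal N$ is Noetherian, and for almost all $\HH$ there is an evaluation homomorphism $\mathcal N\to\mathcal K_\HH$.

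Form the left sides of \eqref{e:three} with $\Gamma_\HH$ and $\wt\Gamma_\HH$. By implicit differentiation, each of their Taylor coefficients in $(t,u)$ is the value of an element of $\mathcal N$ independent of $\HH$. Each such element has value zero for almost all $\HH$, and finitely many of them generate the ideal of all of them. Thus for almost all $\HH$ the identities \eqref{e:three} hold in full for $\Gamma_\HH$ and $\wt\Gamma_\HH$. Fix such a pair, of the kind shared by almost all pairs.

\emph{Step 3: convergence.} In the coordinates $(Z,\chi)$, choose an affine graph $\chi=\sigma(Z)$ through the base point on which the minor of $F_\HH$ restricts to a germ $e(Z)\not\equiv0$. The coefficients of $\Gamma_\HH$ have powers of this minor as denominators, so they can be restricted to the graph. They do not change, since they depend only on $Z$. By Lemma \ref{l:T},
$$G(Z,t)=H(Z)+\Gamma_\HH\big(e(Z)^2t\big)$$
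is convergent. Also $G_{t_1}(Z,0)\not\equiv0$, because one of its components is $e^2$. Construct $\wt G(\zeta,u)$ in the same way, taking $\wt G=\overline G$ for the second kind. By \eqref{e:three},
$$\rho'\big(G(Z,t),\wt G(\zeta,u)\big)=0\quad\text{for }(Z,\zeta)\in\M.$$
Restrict $t$ to its first axis. Setting $u=0$ shows that $\HH$ is flexible. For the second kind, setting $\zeta=\bar Z$ and $u=\bar t$ shows that $H$ is deformable. In both cases we have a contradiction. \qed

\subsection{Proof of Theorem \ref{t:par}(1)}

Write $J^kH(Z)=(\partial^\alpha H(Z))_{|\alpha|\le k}$, with the value included. As in \cite{MZ}, we propagate jets along chains starting at a generic point.

\begin{lemma}\label{l:graph}
For each $k$ there is a finite correspondence $E(\lambda,Z)$, with $\lambda$ in a Euclidean space, with the following property. For every pair satisfying $D_f$ there is a $\lambda$ such that $J^kH(Z)\in E(\lambda,Z)$ for generic $Z$ near $p$. The same holds for $\wt H$.
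\end{lemma}

\begin{proof}
\emph{Step 1: one link.} Differentiate the identity in \eqref{e:D1} up to $k$ times with respect to $Z$, in the coordinates $(Z,\chi)$. We obtain a system
\begin{equation}\label{e:prol}
F^k(z,\zeta,Y,b)=0,
\end{equation}
independent of $\HH$, which is satisfied by $Y=J^kH(Z)$ and $b=b(\zeta):=J^k(\wt H,\wt A)(\zeta)$. The square matrix $F^k_Y$ is block triangular. Along this solution its diagonal blocks are $\wt Af_y[\HH]$, so it is generically invertible. We restrict $(Z,\zeta,y,\eta)$ to the interior of $\Pi$. As $F^k$ is polynomial in all other variables, it is definable, together with its derivatives. Let $\mu$ be the number of components of $b$.

Near a solution at which $F_Y^k$ is invertible, \eqref{e:prol} reads $Y=\phi(z,\zeta,b)$. The derivatives of $\phi$ at that solution are definable functions of $(z,\zeta,Y,b)$. For a link $\ell=(z,\zeta,z^*)$, let $T_\ell$ be the set of $(Y,Y^*,b)$ such that $(z,\zeta,Y,b)$ and $(z^*,\zeta,Y^*,b)$ are both solutions with $F^k_Y$ invertible. It is a complex manifold with local coordinates $b$, and it carries the holomorphic map
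$$\psi=\big(\partial_z^\alpha\phi(z,\zeta,b)\big)_{|\alpha|\le\mu}.$$
Let $T^0_\ell\subseteq T_\ell$ be the set where $\ker d\psi\subseteq\ker dY^*$. A fiber of $\psi|_{T^0_\ell}$ is definable, hence a finite union of connected $C^1$ manifolds. On each of them $d\psi=0$, so $dY^*=0$. Thus $Y^*$ takes finitely many values on the fiber. These values define a finite correspondence of the arguments $(\ell,\psi)$.

We claim that, for generic $\ell$, the point $(J^kH(Z),J^kH(Z^*),b(\zeta))$ lies in $T^0_\ell$. Let $B(z,\zeta)$ be the meromorphic matrix $-(F^k_Y)^{-1}F^k_b$ evaluated along the solution given by $\HH$. Since $b(\zeta)$ does not depend on $z$, at the point in question we have
$$\frac{\partial\psi}{\partial b}=\big(\partial_z^\alpha B(z,\zeta)\big)_{|\alpha|\le\mu},\qquad\frac{\partial Y^*}{\partial b}=B(z^*,\zeta).$$
By Lemma \ref{l:W}(2), the row space of the first matrix has a basis depending only on $\zeta$. The rows of $B(z,\zeta)$, and hence those of $B(z^*,\zeta)$, are meromorphic combinations of this basis. The claim follows.

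At the same point, $\psi=(L^\alpha J^kH)_{|\alpha|\le\mu}$ is a definable function of $\ell$ and $J^{k+\mu}H(Z)$. We therefore have a finite correspondence $E_k$, independent of $\HH$, with
$$J^kH(Z^*)\in E_k\big(\ell,J^{k+\mu}H(Z)\big)\quad\text{for generic }\ell .$$

\emph{Step 2: chains.} Composing $s=d+1$ such correspondences gives an integer $k'$ and a finite correspondence $E'$ such that
\begin{equation}\label{e:chain}
J^kH(Z_s)\in E'\big(\mathbf c,J^{k'}H(Z_0)\big).
\end{equation}
This holds for all chains $\mathbf c$ in a connected neighborhood of the constant chain at $p$, outside the zero set of some holomorphic $h\not\equiv0$. The neighborhood and $h$ depend on $\HH$.

Apply \eqref{e:BER} to the reversed chains. The neighborhood then contains a chain ending at $p$ at which $(Z_0,Z_s)$ is a submersion. Near it, $(Z_0,Z_s,x_\iota)$ are coordinates for some subset $x_\iota$ of the coordinates $x$. Fix values $Z^0$ of $Z_0$ and $x^0$ of $x_\iota$ such that $h(Z^0,\cdot,x^0)\not\equiv0$ near $p$. Put $\lambda=(\iota,Z^0,x^0,J^{k'}H(Z^0))$.

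For arbitrary $\lambda=(\iota,Z^0,x^0,J)$ and $Z$, consider the chains $\mathbf c$ at which $(Z_0,Z_s,x_\iota)$ is locally biholomorphic and has value $(Z^0,Z,x^0)$. They form a discrete definable set, which is therefore finite. Let $E(\lambda,Z)$ be the union of the sets $E'(\mathbf c,J)$ over these chains. The lemma follows from \eqref{e:chain}. For $\wt H$ use \eqref{e:D2}.
\end{proof}

\begin{lemma}\label{l:ord}
Let $E(\lambda,x)\subseteq\C$, $x\in\C^j$, be a finite correspondence. There is a $\nu$ with the following property. If $g$ is a nonzero holomorphic germ at any point $x_0$, and $g(x)\in E(\lambda,x)$ for some $\lambda$ and generic $x$, then $g$ vanishes at $x_0$ to order at most $\nu$.
\end{lemma}

\begin{proof}
Let $\nu$ bound the cardinalities of the finite members of the definable family
$$T(\lambda,x_0,\theta,a)=\{\ep\in\C: a\in E(\lambda,x_0+\ep\theta)\}.$$
For fixed $(\lambda,x_0,\theta)$, the set of such $(\ep,a)$ has real dimension at most two. Hence $T$ is finite for all $a\in\C$ outside a set of real dimension at most one. Let $g$ have order $o\ge1$. Choose $\theta$ so that $g(x_0+\ep\theta)$ has order $o$ and the line is not contained in the exceptional set. For every small $a\ne0$, the equation $g(x_0+\ep\theta)=a$ has $o$ distinct small nonzero roots, and they lie in $T$. Thus $o\le\nu$.
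\end{proof}

By Lemma \ref{l:graph}, we can apply Lemma \ref{l:ord} to the components of $H_1-H_2$ and of $\wt H_1-\wt H_2$, for any two pairs satisfying $D_f$ with the same base point. This proves Theorem \ref{t:par}(1). \qed

\medskip
Applied to $R[\HH]$, the same two lemmas give the following.

\begin{lemma}\label{l:R}
For each $R\in\mathcal R$ there is a $\nu(R)$ such that, for every pair satisfying $D_f$, the germ $R[\HH]$ is either zero or of order at most $\nu(R)$.
\end{lemma}

\subsection{Proof of Theorem \ref{t:par}(2)}

The base point is now fixed, and we translate it to the origin. Call
$$\Psi(x,b)=\sum_\gamma P_\gamma(b)x^\gamma,\qquad b\in\C^j,$$
a \emph{polynomial family} if the $P_\gamma$ are complex polynomials and $\Psi$ is holomorphic near $\{0\}\times\C^j$. The second condition says that on each compact set $|P_\gamma|\le C^{|\gamma|+1}$ for some $C$. These are the elements of the ring $\mathcal R_0$ used in \cite{BRZ,A}. A series over a field $\LL$ is \emph{tame} if it equals $\Psi(x,a)$ for a polynomial family $\Psi$ and some $a\in\LL^j$. (Compare the Eisenstein series of \cite{BCR}.) Tame series form a ring containing $\LL[x]$ and $\C\{x\}$. Substituting polynomials over $\LL$ without constant term into a convergent series gives a tame series.

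We shall detect tameness by derivations, in the spirit of \cite{W}. Let $\Omega$ be a field, $\ep$ a single variable, and $\mathfrak m=\ep\,\Omega[[\ep]]$. An \emph{analytic derivation} is an $\Omega$-linear map $\delta:\Omega[[\ep]]\to\Omega((\ep))$ such that
$$\delta\big(\varphi(\ep,h)\big)=\sum_i\varphi_{Y_i}(\ep,h)\,\delta h_i$$
for all $k$, all $\varphi\in\C\{\ep,Y_1,\dots,Y_k\}$ and all $h\in\mathfrak m^k$. Such a map is a derivation annihilating $\Omega[\ep]$. No continuity is required.

\begin{lemma}\label{l:der}
If $g\in\mathfrak m$ is annihilated by every analytic derivation, then $g$ is tame.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the ring of finite $\Omega$-linear combinations of elements of $\C\{\ep,Y\}$. A \emph{relation} of $h\in\mathfrak m^k$ is an $R\in\mathcal C$ with $R(\ep,h)=0$. Consider, for all tuples $h$ and all their relations $R$, the linear equations
\begin{equation}\label{e:lin}
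\sum_iR_{Y_i}(\ep,h)\,\delta h_i=0
\end{equation}
over $\Omega((\ep))$, with one unknown for each element of $\mathfrak m$. Any solution, extended by zero on $\Omega$, is an analytic derivation. So every solution satisfies $\delta g=0$. By linear algebra, this equation is a finite linear combination of equations \eqref{e:lin}. Thus there is a tuple $h$ of distinct elements, with $h_1=g$, such that $dY_1$ lies in the span of the differentials $R_Y(\ep,h)\,dY$ of the relations of $h$.

Apply Lemma \ref{l:leaf} with $\Bbbk=\Omega((\ep))$ and $\BB=\{R(\ep,h+Y):R\in\mathcal C\}$. We get a system $F$ of relations, a minor $e=\det F_{Y''}(\ep,h)$ of finite order $\nu$, and a series $\Gamma$. The element $g+Y_1$ of $\BB$ is constant along $\Gamma$, so the $Y_1$-component of $\Gamma$ is zero. By Lemma \ref{l:T}, $\Gamma(e^2t)=(e^2t,eU(\ep,t))$, where $U$ is a formal series over $\Omega$ with $U(\ep,0)=0$.

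Split $h=(h',h'')$ like $Y$. Choose $t$ with entries in $\mathfrak m$ such that $h'+e^2t$ is the Taylor polynomial of $h'$ of degree $2\nu$. Then $h^*=h+(e^2t,eU(\ep,t))$ satisfies
$$F(\ep,h^*)=0,\qquad h^*_1=g,\qquad h^*\equiv h\pmod{\ep^{\nu+1}}.$$
Let $P$ be the Taylor polynomial of $h^*$ of degree $2\nu+1$. We have $h^*=P+(0,\ep^{\nu+1}u^*)$ with $u^*(0)=0$. Also $F(\ep,P)$ is divisible by $\ep^{2\nu+2}$, and $\det F_{Y''}(\ep,P)=\kappa\ep^\nu+\cdots$ with $\kappa\neq0$. Taylor's formula gives
$$\adj\big(F_{Y''}(\ep,P)\big)\,F\big(\ep,P+(0,\ep^{\nu+1}u)\big)=\kappa\,\ep^{2\nu+1}\big(u+\ep S(\ep,u)\big).$$
The left side is tame in $(\ep,u)$. In a polynomial family representing it, delete the terms of degree less than $2\nu+2$ in $\ep$, divide by $\ep^{2\nu+2}$, and multiply by a new parameter standing for $1/\kappa$. This shows that $S(\ep,u)=\Psi(\ep,u,a)$ is tame.

The equation $u+\ep\Psi(\ep,u,b)=0$ has a unique formal solution $u(\ep,b)$ vanishing at $\ep=0$. Its coefficients are polynomials in $b$, by recursion. It is holomorphic near every $(0,b_0)$, by the implicit function theorem. By uniqueness, $u^*=u(\ep,a)$. Hence $h^*$ is tame, and so is $g$.
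\end{proof}

\begin{lemma}\label{l:tame}
A formal pair over a field $\LL$ which vanishes at $0$ and satisfies $D_f$ is tame.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $H$. Let $\theta=(\theta_1,\dots,\theta_N)$ be indeterminates and put $\Omega=\LL(\theta)$.

\emph{Step 1: a chain of arcs.} The following construction is a variant of one in \cite{BER99b,BRZ}. By \eqref{e:BER}, there is an $x_0$ such that some $N\times N$ minor $e(\ep)$ of $v_x(0,\ep x_0)$ has finite order $\nu$. Order the variables $x$ so that it involves the first $N$. Apply Lemma \ref{l:T} to
$$v\big(0,\ep x_0+(Y'',0)\big)-v(Y',\ep x_0),$$
and substitute $t=(\ep^{2\nu}e^{-2})\,\ep\theta$. We get two chains with the same endpoint, starting at $0$ and at $\ep^l\theta$, where $l=2\nu+1$. Join the first to the reverse of the second. The result is a chain from $0$ to $\ep^l\theta$ whose coordinates are convergent series in $(\ep,\ep\theta)$ without constant term. Every analytic derivation annihilates these coordinates.

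\emph{Step 2: propagation.} For a series $\varphi$ over $\LL$ and a tuple $\xi$ with entries in $\mathfrak m$, put $\varphi_\xi(X)=\varphi(\xi+X)\in\Omega[[\ep]][[X]]$. The homomorphism $\varphi\mapsto\varphi_\xi$ is injective, as one sees by setting $\ep=0$. Let $\delta$ be an analytic derivation, acting on coefficients with respect to $X$. By Taylor expansion it still obeys the chain rule for convergent functions. We claim that, for each link $(Z,\zeta,Z^*)$ of our chain,
\begin{equation}\label{e:prop}
\delta H_Z=0\quad\Longrightarrow\quad\delta H_{Z^*}=0.
\end{equation}
Here, and in the rest of this step, the subscripts $Z,Z^*,\zeta,\xi,\xi^*$ denote expansions and not derivatives.

Let $h$ be $H$ regarded as a series on $\M$ in the coordinates $(z,\zeta)$. Let $\xi=(z,\zeta)$ and $\xi^*=(z^*,\zeta)$ be the two points of $\M$ in the link. Then $h_\xi=H_Z\circ\pi$, where $\pi$ is the expansion at $\xi$ of the projection $\M\to\C^N$, less its constant term. The coefficients of $\pi$ are annihilated by $\delta$, and its linear part has rank $N$. So $\delta h_\xi=(\delta H_Z)\circ\pi$ vanishes if and only if $\delta H_Z$ does. The same is true at $\xi^*$.

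Put $a=(\wt H,\wt A)$, a tuple of series in the variable $\zeta$ alone. Let $C=\wt Af_y[\HH]$, and let $B$ be the Jacobian matrix of $\wt Af$ with respect to $(\eta,\wt A)$, evaluated along the pair. Applying $\delta$ to the expansions of \eqref{e:D1} gives
\begin{equation}\label{e:two}
C_\xi\,\delta h_\xi+B_\xi\,\delta a_\zeta=0,\qquad C_{\xi^*}\,\delta h_{\xi^*}+B_{\xi^*}\,\delta a_\zeta=0.
\end{equation}
The vector $\delta a_\zeta$ is the same in both equations, and it is independent of the $z$-components of $X$. If $\delta h_\xi=0$, then differentiating the first equation gives $(L^\alpha B)_\xi\,\delta a_\zeta=0$ for all $\alpha$.

By Lemma \ref{l:W}(2), the span of the rows of all $L^\alpha B$ is the row space of a matrix $B^0$ of series in $\zeta$ alone. Express $B^0$ through the $L^\alpha B$, clear denominators and expand at $\xi$. This gives $B^0_\zeta\,\delta a_\zeta=0$. Next express $B$ through $B^0$, clear denominators and expand at $\xi^*$. This gives $B_{\xi^*}\delta a_\zeta=0$. In both steps the denominators remain nonzero, by injectivity. Since $\det C_{\xi^*}\ne0$, the second equation in \eqref{e:two} yields $\delta h_{\xi^*}=0$. This proves \eqref{e:prop}.

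At the initial point, $H_0=H$ has coefficients in $\LL$, so $\delta H_0=0$. By \eqref{e:prop}, $\delta$ annihilates $H(\ep^l\theta)$. Lemma \ref{l:der} now gives
$$H(\ep^l\theta)=\Psi\big(\ep,r(\theta)\big)$$
for a polynomial family $\Psi$ and a tuple $r$ of elements of $\LL(\theta)$.

\emph{Step 3: descent to $\LL$.} Choose $\theta^0\in\C^N$ at which a common denominator of $r$ is nonzero, and normalize its value there to $1$. Replace the remaining coefficients of the numerators and the denominator of $r(\theta^0+\vartheta)$ by variables $b$. The resulting rational map $\hat r(\vartheta,b)$ is a polynomial family in $\vartheta$. Hence $\Psi(\ep,\hat r(\vartheta,b))$ is a polynomial family in $(\ep,\vartheta)$. Let $P_\gamma(b)$ be its coefficient of $\ep^{l|\gamma|}\vartheta^\gamma$. By the Cauchy estimates, $\sum P_\gamma(b)Z^\gamma$ is a polynomial family. Finally, the coefficient of $\ep^{l|\gamma|}\vartheta^\gamma$ in $H(\ep^l(\theta^0+\vartheta))$ is the coefficient of $Z^\gamma$ in $H$. So $H$ is tame.
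\end{proof}

An \emph{algebraic family of pairs} is a set
$$\big\{\HH_b=\big(\Psi(Z,b),\wt\Psi(\zeta,b)\big):b\in V\big\},$$
where $\Psi,\wt\Psi$ are polynomial families without constant term and $V\subseteq\C^j$ is Zariski locally closed.

\begin{lemma}\label{l:fam}
A constructible set $\FF$ of pairs satisfying $D_f$ is a finite union of algebraic families.
\end{lemma}

\begin{proof}
Suppose not. Then some ultrafilter on $\FF$ contains the complement of every algebraic family contained in $\FF$. Let $\LL$ be the corresponding ultrapower of $\C$. The Taylor coefficients of the members of $\FF$ define a formal pair $\widehat\HH$ over $\LL$.

A basic condition holds for $\widehat\HH$ if and only if it holds for almost all $\HH$. This is clear for polynomial equations. Consider a condition $R[\HH]\equiv0$. Each Taylor coefficient of $R[\HH]$ is a fixed polynomial in finitely many coefficients of $\HH$, which gives one implication. Conversely, if $R[\widehat\HH]=0$, then for almost all $\HH$ the coefficients of $R[\HH]$ of degree at most $\nu(R)$ vanish. For these $\HH$, Lemma \ref{l:R} gives $R[\HH]\equiv0$.

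It follows that $\widehat\HH$ satisfies $D_f$ and the conditions defining $\FF$. By Lemma \ref{l:tame}, $\widehat\HH=(\Psi(Z,a),\wt\Psi(\zeta,a))$ for some $a\in\LL^j$, and we may delete the constant terms of $\Psi$ and $\wt\Psi$. Let $V_1\subseteq\C^j$ be the irreducible variety defined by the prime ideal of complex polynomials vanishing at $a$. A basic condition which holds for $\widehat\HH$ holds for all $\HH_b$, $b\in V_1$. One which fails for $\widehat\HH$ fails on a nonempty Zariski open subset of $V_1$. Thus $\HH_b\in\FF$ for all $b$ in a nonempty Zariski open set $V\subseteq V_1$.

Let $\HH\mapsto a(\HH)\in\C^j$ represent $a$. For almost all $\HH$, we have $a(\HH)\in V$ and $j^{K_0}\HH=j^{K_0}\HH_{a(\HH)}$, since these assertions involve finitely many polynomials. By Theorem \ref{t:par}(1), $\HH=\HH_{a(\HH)}$ for almost all $\HH$. So almost all $\HH$ lie in one algebraic family contained in $\FF$, a contradiction.
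\end{proof}

We can now finish the proof of Theorem \ref{t:par}(2). By Lemma \ref{l:fam} and Chevalley's theorem on images of constructible sets, $j^k(\FF)$ is constructible. For the remaining assertion it suffices to treat one algebraic family $\{\HH_b:b\in V\}\subseteq\FF$. The map $\pi(b)=j^K_0\Psi(\cdot,b)$ is polynomial. By hypothesis, $\Psi(\cdot,b)$ depends only on $\pi(b)$ for $b\in V$.

Let $S$ be an irreducible component of the Zariski closure of $\pi(V)$. The fiber of $\pi|_V$ over the generic point of $S$ is nonempty. It therefore has a point over a finite extension of $\C(S)$, which is generated by one element $\omega$. Let $\mu(\Lambda,\omega)$ be the monic minimal polynomial of $\omega$, of degree $\kappa$, and write the point as a polynomial $\beta(\Lambda,\omega)$ in $\omega$. After clearing denominators, we find a polynomial $q\not\equiv0$ on $S$ such that $\mu$ and $\beta$ have coefficients in $\C[S][1/q]$ and
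$$\beta(\Lambda,\omega)\in V\cap\pi^{-1}(\Lambda)\quad\text{whenever }\Lambda\in S,\ q(\Lambda)\ne0,\ \mu(\Lambda,\omega)=0.$$
We may take $q$ to have real coefficients: replace it by $q\bar q$ if $\bar q\not\equiv0$ on $S$, and by $q+\bar q$ otherwise. Lift the coefficients of $\mu$ and $\beta$ to $\C[\Lambda,1/q]$, keeping $\mu$ monic. For all $\Lambda\in J^K$ with $q(\Lambda)\neq0$, define
$$\Phi(Z,\Lambda)=\frac1\kappa\sum_{\mu(\Lambda,\omega)=0}\Psi\big(Z,\beta(\Lambda,\omega)\big),$$
counting roots with multiplicity. The Taylor coefficients of $\Phi$ are symmetric polynomials in the roots, so they lie in $\C[\Lambda,1/q]$. The roots are locally bounded on $\{q\ne0\}$, so the series converges uniformly near each $(0,\Lambda_0)$ with $q(\Lambda_0)\ne0$. Thus $\Phi$ is a $K$-parametrization.

The set $S\cap\{q\ne0\}$ is contained in $\pi(V)$. If $\HH\in\FF$ and $\Lambda=j^K_0H$ lies in this set, every term of the sum equals $H$, so $\Phi$ represents $H$. Do this for each component $S$. The part of $\pi(V)$ not yet covered lies in an algebraic set of smaller dimension. Replace $V$ by the preimage of that set and conclude by induction on $\dim\pi(V)$. \qed

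\section{Proofs of Main Results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}

Translate the given points to the origin, and take $\Pi$ and $f$ from Theorem \ref{t:red}. Append to $f$ the entries of $\overline f(\zeta,Z,\eta,y)$, so that condition $D_f$ is preserved by $\HH\mapsto\HH^*$. Let $K=K_0$ be given by Theorem \ref{t:par}(1). For any base point interior to $\Pi$, let $\FF_f$ be the set of HSPMs with that base point which satisfy $D_f$. It is constructible. Theorem \ref{t:par}(2) gives $K$-parametrizations $\Phi_1,\dots,\Phi_r$ representing the first components of its members. If $\HH$ is inflexible, then $\HH$ and $\HH^*$ lie in $\FF_f$. Hence some $\Phi_l$ represents $H$ and some $\Phi_m$ represents $\overline{\wt H}$, which is \eqref{e:main}. \qed

\subsection{Proof of Corollary \ref{c:crit}}

Theorem \ref{t:main} shows that (3) implies (1). If (1) holds, only finitely many members of $\FF$ share a given $K$-jet. A jet of higher order separates them, so (2) holds.

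Suppose that $\HH\in\FF$ is flexible. By symmetry we may assume that $G$ deforms $H$. Let $\varphi(Z)\not\equiv0$ vanish at $p$ to an order greater than $k$ and greater than the order of $G_t(Z,0)$. Then
$$G(Z,\varphi(Z))-H(Z)=\varphi(Z)\big(G_t(Z,0)+O(\varphi)\big)\not\equiv0.$$
So $(G(Z,\varphi(Z)),\wt H(\zeta))$ is an HSPM different from $\HH$ with the same $k$-jet. For large $k$ it lies in $\FF$. Thus (2) implies (3). \qed

\subsection{Proof of Corollary \ref{c:sub}}

Take $p=0$ and $p'=0$. Split $H=(H^1,H^2)$ and $\wt H=(\wt H^1,\wt H^2)$ like $(z',w')$ and $(\chi',\tau')$. By the equations of $\M'$, the matrices $(L_jH^1)_j$ and $(\wt L_j\wt H^1)_j$ have generic rank $n'$.

Suppose that $G$ deforms $H$ as in the definition of flexibility. Differentiating $\wt H^2=\overline{Q'}(\wt H^1,G)$ at $t=0$ gives
$$\overline{Q'}_{Z'}\big(\wt H^1(\zeta),H(Z)\big)\,G_t(Z,0)=0\quad\text{on }\M.$$
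The map $(Z,\chi)\mapsto(Z,\wt H^1)$ is generically submersive, so we may replace $\wt H^1$ by a free variable $\chi'$. Hence $d\varkappa_\alpha(H(Z))\,G_t(Z,0)=0$ for all $\alpha$, and
\begin{equation}\label{e:deg}
H\text{ takes all its values in }D'.
\end{equation}
This deduction does not use finite type. If $M'$ is finitely nondegenerate at $0$, then \eqref{e:deg} is impossible.

Now let $M'$ be of finite type. We show that $H$ has generic rank $N'$. The map $\HH$ sends chains to chains, say $(Z_0,x)\mapsto(H(Z_0),x')$. If the variables are ordered along the chain, $\partial x'/\partial x$ is block triangular. Its diagonal blocks are values of $(\wt L_j\wt H^1)_j$ and $(L_jH^1)_j$. So $x\mapsto x'$ is generically submersive for generic $Z_0$. By \eqref{e:BER} for $M'$, the endpoint map $v'(Z_0',\cdot)$ of sufficiently long chains has generic rank $N'$ for $Z_0'=0$, and hence for all small $Z'_0$. The identity $H(v(Z_0,x))=v'(H(Z_0),x')$ gives the claim.

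If $M'$ is holomorphically nondegenerate, this again excludes \eqref{e:deg}. The same arguments apply to $\HH^*$, so in case (1) no member of $\FF$ is flexible. Then $\FF$ is a constructible subset of $\FF_f$, stable under $\HH\mapsto\HH^*$, and Theorem \ref{t:par}(2) gives the assertion about $K$.

In case (2), let $X\ne0$ be a holomorphic vector field annihilating all $\varkappa_\alpha$. Its flow preserves $\overline{Q'}(\chi',\cdot)$, and $X\circ H\not\equiv0$ because $H$ has generic rank $N'$. So $G=\exp(tX)\circ H$ shows that $\HH$ is flexible. \qed

\subsection{Proof of Corollary \ref{c:aut}}

Automorphisms are Segre submersive, so by Corollary \ref{c:sub} they form a constructible subset of $\FF_f$. By Theorem \ref{t:par}, with $K=K_0\ge1$, the homomorphism $j^K$ is injective and has constructible image. A constructible subgroup of an algebraic group is Zariski closed.

The map $j^K$ is continuous. Its image is covered by the finitely many locally closed sets $\{(\Lambda,\wt\Lambda):\Lambda\in S_l,\ \overline{\wt\Lambda}\in S_m\}$. One of them contains a nonempty open subset of the image. There the inverse of $j^K$ is given by $(\Phi_l,\overline{\Phi_m})$ and is continuous. Composition on the right with a fixed automorphism is a homeomorphism on germs and on jets. Hence the inverse is continuous everywhere. \qed

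\subsection{Proof of Theorem \ref{t:real}}

If $H$ is nondeformable, then $(H,\overline H)\in\FF_f$ by Theorem \ref{t:red}, so some $\Phi_l$ represents $H$. If $G$ is a deformation of $H$, then $G_t(Z,0)\neq0$ at some $Z\in M$, because $M$ is generic. The map $t\mapsto G(Z,t)$ is then a complex curve in $M'$. So if $M'$ contains no complex curve, no map is deformable.

In that case the set of $K$-jets of maps is $\{\Lambda:(\Lambda,\overline\Lambda)\in j^K(\FF_f)\}$. Indeed, if $\HH\in\FF_f$ has jet $(\Lambda,\overline\Lambda)$, then so does $\HH^*\in\FF_f$. Theorem \ref{t:par}(1) gives $\HH=\HH^*$, that is, $\wt H=\overline H$. As $j^K(\FF_f)$ is constructible, the last assertion follows. \qed

\section{Examples: Limits of Parametrization}\label{s:ex}

All base points in this section are at the origin. We first show that finite type at $p$ cannot be replaced by finite type at a generic point.

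\begin{example}
Let $M=M'\subseteq\C^2$ be the hypersurface $w=\bar we^{i|z|^2}$. It is Levi nondegenerate where $w\ne0$, and $D'=\{w=0\}$. For $k\ge1$ and $c\neq0$,
$$\HH_{k,c}(z,w,\chi,\tau)=(kz,\,cw^k,\,\chi,\,c\tau^k)$$
is a Segre submersive HSPM. Neither it nor $\HH_{k,c}^*$ satisfies \eqref{e:deg}, so it is inflexible. For $k>K$ the infinitely many maps $\HH_{k,c}$ have the same $K$-jet. Thus the conclusion of Theorem \ref{t:main} fails for every $K$.
\end{example}

Next, $K$ cannot be bounded in terms of the dimensions, even for a fixed target.

\begin{example}
Let $M=\{\operatorname{Im}w=|z|^{2k}\}$ and $M'=\{\operatorname{Im}w'=|z'|^2\}$, with $k\ge2$. The maps $(z^k,w,\chi^k,\tau)$ and $(-z^k,w,-\chi^k,\tau)$ are not Segre submersive, but Corollary \ref{c:sub} applies to them. It applies equally to all the maps $(az^k,w,a^{-1}\chi^k,\tau)$, $a\ne0$. These have the same $(k-1)$-jet, so $K\ge k$.
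\end{example}

A single parametrization does not suffice in Theorem \ref{t:real}.

\begin{example}
Let $M=M'=\{\operatorname{Im}w=|z|^2\}$. For $a,c\in\R$ the map
$$H(z,w)=\frac{(az,\,a^2w)}{1-cw}$$
sends $M$ into itself. Given $K\ge1$, take $a=j^{-K}$ and $c=j$. As $j\to\infty$, the $K$-jets tend to that of the constant map, while the poles tend to the origin. So no $K$-parametrization represents both the constant map and this whole sequence. In particular, unlike in Corollary \ref{c:aut}, no jet map is a homeomorphism onto its image on the set of all maps.
\end{example}

The last example separates the two notions of deformation.

\begin{example}\label{x:flex}
Let $M=\{\operatorname{Im}w=|z|^2\}$, $M'=\{\operatorname{Im}w'=|z_1'|^2+|z_2'|^2\}$ and $H(z,w)=(z,0,w)$. The family $G(z,w,t)=(z,t,w)$ shows that $(H,\overline H)$ is flexible, so no finite jet determines it among HSPMs. However, $M'$ contains no complex curve. Theorem \ref{t:real} therefore parametrizes all holomorphic maps sending $(M,0)$ into $(M',0)$, including $H$.
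\end{example}

\end{document}
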